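\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Theorem}[teo]{Theorem}
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Proposition}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[teo]{Definition}

\begin{document}

\title[Two nodal domains for electrons in the plane]{Two nodal domains\\ for the ground states of electrons in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two nodal domains conjecture for electrons moving in two dimensions and interacting through Coulomb repulsion: for a generic external potential, every fermionic ground state has exactly two nodal domains. The number of particles and the spin polarization are arbitrary, the interaction need not be weak, and only the one-body potential is perturbed.

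The proof constructs potentials for which no local solution of the many-body equation has nodal sheets crossing in codimension two, or vanishes to second order along a whole collision plane. We also give a criterion for free spin-polarized fermions which requires no perturbation.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{two nodal domains conjecture} concerns the sign of the lowest antisymmetric eigenfunction of the many-body Hamiltonian
\begin{equation}\label{e:H}
H_v=-\Delta+\sum_{i=1}^N v(x_i)+\sum_{i<j}w(x_i-x_j).
\end{equation}
If $N_\uparrow$ particles have spin up and $N_\downarrow=N-N_\uparrow$ have spin down, antisymmetry means that
\begin{equation}\label{e:anti}
\Psi\circ g=\sgn(g)\,\Psi\qquad\mbox{for every }g\in G:=S_{N_\uparrow}\times S_{N_\downarrow}.
\end{equation}
The conjecture predicts that, for particles moving in dimension at least two, the sets $\{\Psi>0\}$ and $\{\Psi<0\}$ are generically connected. It comes from fixed-node quantum Monte Carlo methods, in which a random walk is confined to a single nodal domain (see \cite{BajMit,Bre}).

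In \cite{Cep}, Ceperley showed that the nodal domains of a ground state are permuted transitively by $G$ (see also \cite{FouHooNee}). He found numerically that there are only two of them for the free spin-polarized gas with up to $200$ particles, in dimensions two and three. Without interaction an unpolarized state is a product of two determinants and has at least four nodal domains, but computations on small atoms and molecules suggest that the interaction merges them into two \cite{BreCepRey,Mit1}.

Later, Mitas \cite{Mit1,Mit2} proved the conjecture for closed shells of free spin-polarized fermions in several explicit models, by factorizing their Slater determinants. He also treated certain pairing trial functions for unpolarized systems. These arguments rely on formulas which are not available for exact interacting ground states. The preprint \cite{Wei} asserts the property for nondegenerate ground states of a wide class of Hamiltonians. We do not use it, and the example after Theorem \ref{t:free} shows that nondegeneracy alone is not sufficient.

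The classical genericity theorems of Uhlenbeck \cite{Uhl} do not apply either, since they perturb the potential as a function of all the variables, whereas in \eqref{e:H} only a function of one particle can be varied.

The purpose of this paper is to prove the conjecture for interacting electrons in two dimensions, the setting of quantum dots and of the planar electron gas.

\subsection{Main results}
Let $\X$ be $\R^2$ or a flat two-dimensional torus, and let $\Omega\subseteq\X$ be open and connected. The interaction $w$ is even, real analytic in $\X\setminus\{0\}$, bounded outside each neighborhood of the origin, and
\begin{equation}\label{e:w}
w(x)-\frac{\kappa}{|x|}\quad\mbox{is smooth near }0,\qquad\mbox{for some }\kappa>0.
\end{equation}
This covers the Coulomb potential and its Ewald periodization. A real function $v\in C^\infty(\Omega)$ is \emph{admissible} if
$$
\int_\Omega v^-f^2\dd x\le\frac12\int_\Omega|\nabla f|^2\dd x+C\int_\Omega f^2\dd x\qquad\mbox{for every }f\in C_c^\infty(\Omega).
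$$
Point charges are included by removing their positions from $\Omega$. An admissible $v$ is \emph{confining} if $\Omega$ is bounded (as it is in a torus) or $v(x)\to+\infty$ as $|x|\to\infty$.

We take the Friedrichs realization of $H_v$ on $\Omega^N$. A \emph{ground state} is a real normalized minimizer of its quadratic form under the constraint \eqref{e:anti}. It is continuous, and its \emph{nodal domains} are the connected components of $\{\Psi\ne0\}$. We always assume $\max\{N_\uparrow,N_\downarrow\}\ge2$, since otherwise \eqref{e:anti} is void. Finally, we fix a closed disc $D\subset\Omega$, as small as we wish, and denote by $\mathcal X$ the Fr\'echet space of real smooth functions supported in $D$.

\begin{Theorem}[Two nodal domains]\label{t:main}
Let $v$ be admissible. There is a dense set of $\varphi\in\mathcal X$ such that, for all $N_\uparrow,N_\downarrow$, every ground state of $H_{v+\varphi}$ has exactly two nodal domains. If $v$ is confining, then for each given $N_\uparrow,N_\downarrow$ this property holds on an open and dense subset of $\mathcal X$.
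\end{Theorem}

Some comments are in order.
\begin{enumerate}
\item[(i)] The interaction is fixed and of any strength, and the ground state energy may be degenerate. The statement is generic, as is the conjecture in the form given in \cite{Mit1}. It does not decide the question for a prescribed potential, such as $v=0$ on a torus at arbitrary density.
\item[(ii)] Dimension two presents an obstruction of its own. The collision set
$$
\mathcal C=\bigcup_{i<j}\{x_i=x_j\}
$$
has codimension two, so its complement is not simply connected and nodal domains can be arranged cyclically around it. For instance, in complex notation, the nodal set of $\re(x_1-x_2)^3$ is smooth outside $\mathcal C$, yet its six nodal domains form a cycle. Hence regularity of the nodal set away from collisions is not enough, and we must also control the solution on the Coulomb singularity.
\end{enumerate}

We deduce Theorem \ref{t:main} from a local result, in which neither minimality nor antisymmetry plays a role. A configuration is a \emph{simple collision} if exactly one pair of particles coincides. We set
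$$
S(\Psi)=\{X\notin\mathcal C\,:\,\Psi(X)=|\nabla\Psi(X)|=0\}.
$$

\begin{Theorem}[Nondegeneracy of all local solutions]\label{t:local}
Let $v$ be admissible and let $B$ be an open disc whose closure lies in the interior of $D$. Every neighborhood of $0$ in $\mathcal X$ contains a function $\varphi$ with the following property. If $N\ge3$, $E\in\R$ and $\Psi\in H^1_{\rm loc}(B^N)$ is a nontrivial real weak solution of $H_{v+\varphi}\Psi=E\Psi$, then
\begin{enumerate}
\item[\rm(i)] $\mathcal H^{2N-2}(S(\Psi))=0$;
\item[\rm(ii)] for each $i<j$ there is a simple collision of $x_i$ and $x_j$ at which the function $e^{-\kappa|x_i-x_j|/2}\Psi$ and its gradient in the variable $x_i-x_j$ do not both vanish.
\end{enumerate}
\end{Theorem}

The function $\varphi$ is a lacunary sum of plane waves. Each wave produces an oscillation of $\Psi$, whose amplitude must vanish wherever nodal sheets cross. This yields infinitely many polynomial identities in the direction $\xi$ of the wave, which we show to be incompatible with the interaction, mainly by examining divisibility by $|\xi|^2$. At collisions the oscillation is computed by a blow-up argument and a Liouville theorem, in the spirit of \cite{Sim}.

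For free spin-polarized fermions no perturbation is needed. The next result replaces the explicit factorizations of \cite{Mit1,Mit2} by a condition at a single point.

\begin{Theorem}[Free and weakly interacting fermions]\label{t:free}
Let $v$ be confining and $N=N_\uparrow\ge3$. Let $\phi=(\phi_1,\dots,\phi_N)$ consist of real orthonormal eigenfunctions of $-\Delta+v$ for its lowest eigenvalues $\mu_1\le\dots\le\mu_N$. Suppose that the vectors $\phi,\partial_1\phi,\partial_2\phi\in\R^N$ are linearly independent at some point of $\Omega$. Then $\det(\phi(x_1),\dots,\phi(x_N))$ has exactly two nodal domains. If moreover $\mu_N<\mu_{N+1}$, the same holds for the ground states with interaction $tw$, for all small $t>0$.
\end{Theorem}

The hypothesis cannot be dropped. For $v=0$ in $(0,\pi)\times(0,\pi/N)$ the free ground state is nondegenerate, and it is a nonvanishing function times $\prod_{i<j}(\cos s_i-\cos s_j)$, where $s_i$ is the first coordinate of $x_i$. It therefore has $N!$ nodal domains.

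\subsection{Structure of the paper}
In Section \ref{sec:ground} we collect the basic properties of ground states and derive Theorem \ref{t:main} from Theorem \ref{t:local}. In Section \ref{sec:lac} we construct $\varphi$. The two parts of Theorem \ref{t:local} are proved in Sections \ref{sec:cross} and \ref{sec:coll}. Section \ref{sec:free} contains the proof of Theorem \ref{t:free}.

\section{Ground states and their nodal domains}\label{sec:ground}
In this section we recall some known facts, in the form needed below, and then turn to the topology of the nodal partition. In the first two subsections we also allow $w=0$, with $\kappa=0$.

\subsection{Regularity and unique continuation}
In the plane $\Delta|x|=1/|x|$, so that $\int f^2/|x|\le2\|f\|_{L^2}\|\nabla f\|_{L^2}$. Hence the form domain of $H_v$ is the completion of $C_c^\infty(\Omega^N)$ in the norm whose square is $\int|\nabla\Psi|^2+(1+\sum_iv^+(x_i))\Psi^2$. A ground state is a weak solution of $H_v\Psi=E\Psi$, as one sees by antisymmetrizing the test functions.

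Write $H_v-E=-\Delta+V$. We remove the singularity of $V$ by a Jastrow factor, as in \cite{FHHS}. Near a configuration $X_0$, let $J=\frac\kappa2\sum|x_i-x_j|$, where the sum is over the pairs which coincide at $X_0$. Then $V=\Delta J+U$ with $U$ smooth. If $u\in H^1$ solves $(-\Delta+V)u=f$ with $f$ bounded, then $\tilde u=e^{-J}u$ solves
\begin{equation}\label{e:jastrow}
-\Delta\tilde u-2\nabla J\cdot\nabla\tilde u+(U-|\nabla J|^2)\tilde u=e^{-J}f .
\end{equation}
The coefficients are bounded, so $\tilde u\in W^{2,p}_{\rm loc}\cap C^{1,1/2}_{\rm loc}$ for all $p<\infty$, with the usual interior estimates \cite{GT}. If $f=0$, Aronszajn's theorem (\cite{Aro}, \cite[Theorem 17.2.6]{Hor}) applies to \eqref{e:jastrow}: a nontrivial solution in a connected open set has finite vanishing order at every point.

Near a simple collision, say $x_1=x_2$, we use the orthonormal coordinates
\begin{equation}\label{e:coord}
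r=\frac{x_1-x_2}{\sqrt2},\qquad c=\frac{x_1+x_2}{\sqrt2},\qquad y=(c,x_3,\dots,x_N).
\end{equation}
Then $J=\omega|r|$ and $V=\omega/|r|+U(r,y)$, with $\omega=\kappa/\sqrt2$. Since $J$ does not depend on $y$, we can take difference quotients in \eqref{e:jastrow}. Thus, when $f=0$, all the derivatives $\partial_y^\beta\tilde u$ belong to $C^{1,1/2}_{\rm loc}$ and satisfy interior estimates in terms of $\sup|u|$.

\subsection{Tiling and stability}
Let $G^+\subset G$ be the subgroup of even permutations. The following lemma is due to Ceperley \cite{Cep}.

\begin{Lemma}[Tiling]\label{l:tiling}
The group $G$ acts transitively on the nodal domains of a ground state $\Psi$. In particular, $\Psi$ has exactly two nodal domains if and only if one of them is invariant under $G^+$.
\end{Lemma}
\begin{proof}
Let $O$ be the union of the images under $G$ of one nodal domain. For $f\in C_c^\infty(\Omega^N)$, the function $\mathbf 1_O\sgn(\Psi)\min\{|\Psi|,|f|\}$ is Lipschitz and compactly supported. As $f\to\Psi$ in the form norm, these functions stay bounded in that norm and converge in $L^2$ to $\mathbf 1_O\Psi$. Hence $\mathbf 1_O\Psi$ belongs to the form domain.

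This function satisfies \eqref{e:anti}, and testing the equation with it shows that its Rayleigh quotient is $E$. So it is a minimizer, hence a solution, and by unique continuation it equals $\Psi$. The last assertion follows because $G^+$ has index two and odd permutations reverse the sign.
\end{proof}

\begin{Lemma}[Stability]\label{l:stab}
Let $v$ be confining, let $\varphi_n\in\mathcal X$ tend to $0$ uniformly, and let $0\le t_n\to t$. If every ground state for the potentials $(v,tw)$ has two nodal domains, then so has every ground state for $(v+\varphi_n,t_nw)$ when $n$ is large.
\end{Lemma}
\begin{proof}
Let $\Psi_n$ be ground states for $(v+\varphi_n,t_nw)$. They are bounded in the form domain, which embeds compactly in $L^2$. So every subsequence has a further subsequence converging in $L^2$ to a ground state $\Psi$ for $(v,tw)$. By \eqref{e:jastrow} the convergence is locally uniform.

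Fix $X$ with $\Psi(X)>0$ and join it to each $gX$, $g\in G^+$, by a path in the connected set $\{\Psi>0\}$. For large $n$ in the subsequence, $\Psi_n>0$ on these finitely many paths, and Lemma \ref{l:tiling} applies.
\end{proof}

\subsection{The nodal graph and the proof of Theorem \ref{t:main}}
It is well known that the regions cut out by a smooth hypersurface in a simply connected manifold form a tree. We need a version of this fact for the configuration space of a disc.

\begin{Proposition}\label{p:tree}
Let $\Psi$ be a ground state whose restriction to $B^N$ satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{t:local}. Then $\Psi$ has exactly two nodal domains.
\end{Proposition}
\begin{proof}
Let $\mathcal O=B^N\setminus\mathcal C$ and $Y=\mathcal O\setminus S(\Psi)$. We call \emph{cells} the components of $\mathcal O\cap\{\Psi\neq0\}$. The set $Z=Y\cap\{\Psi=0\}$ is a smooth hypersurface, closed in $Y$. Each of its points borders one positive and one negative cell, and this pair is locally constant on $Z$. Let $\Gamma$ be the simple graph whose vertices are the cells and whose edges are these pairs. For an edge $e$, the corresponding part $Z_e$ of $Z$ is again a hypersurface closed in $Y$.

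\medskip
Step 1: $\Gamma$ is connected. If $f$ is a smooth map from a compact simplex of dimension at most two into $\mathcal O$, then by (i) the set $\{X-f(s):X\in S(\Psi)\}$ has Lebesgue measure zero in $\R^{2N}$. Therefore smooth paths and smooth $2$-chains in $\mathcal O$ can be moved into $Y$ by arbitrarily small translations. In particular $Y$ is connected, and hence so is $\Gamma$.

\medskip
Step 2: $\Gamma$ has no cycles. For each pair $i<j$ take the collision given by (ii), and let $\gamma_{ij}$ be a small circle $\{|r|=\mathrm{const}\}$ around it, with $y$ fixed. Since $e^{-\omega|r|}\Psi$ is $C^1$, the restriction of $\Psi$ to $\gamma_{ij}$ has either no zeros or exactly two simple ones. In the latter case both zeros border the same two cells. So $\gamma_{ij}\subset Y$, and it has even intersection number with every $Z_e$.

The winding numbers of the differences $x_i-x_j$ give an isomorphism $H_1(\mathcal O;\mathbb Z)\cong\mathbb Z^{N(N-1)/2}$ \cite{Arn}. Hence every loop in $Y$ is homologous in $\mathcal O$ to a combination of the $\gamma_{ij}$. By the translation argument of Step 1, it is homologous to that combination also in $Y$. Thus every loop in $Y$ has even intersection number with every $Z_e$. On the other hand, a cycle of $\Gamma$ containing $e$ would give a loop crossing $Z_e$ transversally exactly once.

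\medskip
Step 3: conclusion. The finite group $G$ acts on the tree $\Gamma$. It preserves the finite subtree spanned by an orbit, and hence the center of that subtree, which is a vertex or an edge (cf.\ \cite{Ser}). The ends of an edge have opposite signs and $G^+$ preserves signs, so $G^+$ fixes a cell. The nodal domain containing this cell is invariant under $G^+$, and we conclude by Lemma \ref{l:tiling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $N=2$, then $G^+$ is trivial and Lemma \ref{l:tiling} suffices. For $N\ge3$, apply Theorem \ref{t:local} to $v+\varphi_0$, with $\varphi_0\in\mathcal X$ arbitrary. A ground state is nontrivial in $B^N$ by unique continuation, so Proposition \ref{p:tree} gives the density. Openness follows from Lemma \ref{l:stab}.
\end{proof}

\section{A class of lacunary potentials}\label{sec:lac}
In this section we define the function $\varphi$ of Theorem \ref{t:local} and isolate the effect of each of its terms on a solution. Balls in $\R^{2N}$ are denoted by $\mathcal B_\delta(X)$.

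\subsection{Construction}
Fix $\zeta\in\mathcal X$ with $\zeta=1$ in $B$. Fix a countably infinite set $\Xi$ of unit vectors in $\R^2$, and a sequence $\xi_k\in\Xi$ which takes each value infinitely often. Given a large integer $k_0$, we set
$$
\varphi_k(x)=\zeta(x)\sum_{n=k_0}^k\eps_n\cos(\lambda_n\xi_n\cdot x),\qquad \eps_n=\lambda_n^{-n},\qquad\varphi=\lim_{k\to\infty}\varphi_k,
$$
with $\varphi_{k_0-1}=0$ and $\eps_{k_0-1}=1$. The increasing sequence $\lambda_k$ is chosen inductively as follows.

Suppose $\varphi_{k-1}$ is known. Consider all $N\le k$ and $|E|\le k$, all balls $\mathcal B_{2/k}(X)\subset B^N$, and all weak solutions of $H_{v+\varphi_{k-1}}u=Eu$ in such a ball with $|u|\le k$. By the interior estimates of Section \ref{sec:ground}, there is a single constant $\Lambda_k$ such that, for $|\beta|\le5k$:
\begin{itemize}
\item if $|x_i-x_j|\ge1/k$ in the ball for every pair, then $|\partial^\beta u|\le\Lambda_k$ in $\mathcal B_{1/k}(X)$;
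\item if this holds for every pair but one, then $\|\partial_y^\beta(e^{-\omega|r|}u)\|_{C^1(\mathcal B_{1/k}(X))}\le\Lambda_k$, in the coordinates \eqref{e:coord} of that pair.
\end{itemize}
We choose $\lambda_k$ so large that
\begin{equation}\label{e:lambda}
\lambda_k\ge\Lambda_k+2^k,\qquad \|\zeta\,\eps_k\cos(\lambda_k\xi_k\cdot x)\|_{C^{k-1}}\le2^{-k}\eps_{k-1}^2 .
\end{equation}
Then $\varphi_k\to\varphi$ in $\mathcal X$ and $\|\varphi-\varphi_k\|_{C^k}\le\eps_k^2$. Moreover $\|\varphi\|_{C^{k_0-1}}\le2^{1-k_0}$, so $\varphi$ lies in a prescribed neighborhood of $0$ if $k_0$ is large.

\subsection{Splitting of a solution}
Until the end of Section \ref{sec:coll} we fix $N$, $E$ and $\Psi$ as in Theorem \ref{t:local}, and write
$$
L=H_{v+\varphi}-E=-\Delta+V,\qquad q_k(X)=\sum_{i=1}^N\cos(\lambda_k\xi_k\cdot x_i).
$$
Constants never depend on $k$. We will use repeatedly that $\eps_k\lambda_k^C\to0$ for every fixed $C$.

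\begin{Lemma}\label{l:split}
Let $X_0\in B^N$ be either outside $\mathcal C$ or a simple collision. There is a ball $\mathcal B$ centered at $X_0$ in which, for large $k$,
$$
\Psi=\Psi_k+\eps_k\rho_k,\qquad L\rho_k=-q_k\Psi+e_k,\qquad|\rho_k|\le C,\qquad|e_k|\le C\eps_k .
$$
Moreover, in $\mathcal B$:
\begin{enumerate}
\item[\rm(i)] if $X_0\notin\mathcal C$, then $|\partial^\beta\Psi_k|\le\lambda_k$ for $|\beta|\le5k$, and $e_k\to0$ in $C^M$ for every $M$;
\item[\rm(ii)] if $X_0$ is a simple collision, then $\|\partial_y^\beta(e^{-\omega|r|}\Psi_k)\|_{C^1}\le\lambda_k$ for $|\beta|\le5k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $L_k=H_{v+\varphi_{k-1}}-E=-\Delta+V_k$. Then $V-V_k=\eps_k(q_k+h_k)$ with $\|h_k\|_{C^k}\le N\eps_k$, and $V_k\ge-C$. For a small $\delta$ independent of $k$, the operator $L_k$ is coercive on $H_0^1(\mathcal B_\delta(X_0))$, and $L_k(2\delta^2-|X-X_0|^2)\ge1$ in this ball. So the problem
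$$
L_k\rho_k=-(q_k+h_k)\Psi,\qquad\rho_k\in H^1_0(\mathcal B_\delta(X_0)),
$$
has a solution, which is bounded uniformly in $k$ by the maximum principle. The equation for $L\rho_k$ then holds with $e_k=\eps_k(q_k+h_k)\rho_k-h_k\Psi$.

The function $\Psi_k=\Psi-\eps_k\rho_k$ is uniformly bounded and solves $L_k\Psi_k=0$. The bounds on its derivatives in $\mathcal B=\mathcal B_{\delta/2}(X_0)$ therefore follow from \eqref{e:lambda}. Finally, in case (i) the $V_k$ are bounded in each $C^M$. Interior estimates give $\|\rho_k\|_{C^M(\mathcal B)}\le C\lambda_k^M$, and so $\|e_k\|_{C^M(\mathcal B)}\le C\eps_k\lambda_k^{2M}\to0$.
\end{proof}

\section{Absence of crossings away from collisions}\label{sec:cross}
In this section we prove Theorem \ref{t:local}(i). We assume throughout, for a contradiction, that $\mathcal H^{2N-2}(S(\Psi))>0$.

\subsection{Structure of the singular set}
We begin with a standard reduction (cf.\ \cite{CafFri,Han}). Outside $\mathcal C$ the function $\Psi$ is smooth. By unique continuation $S(\Psi)=\bigcup_{m\ge2}S_m$, where $S_m$ is the set of points outside $\mathcal C$ with vanishing order exactly $m$. The leading Taylor polynomial $P_X$ at $X\in S_m$ is harmonic. Some derivative of $P_X$ of order $m-2$ is a nonzero harmonic quadratic form, and so has rank at least two. Hence two derivatives of $\Psi$ of order $m-1$ have independent gradients at $X$, and near $X$ the set $S_m$ lies in a smooth submanifold of codimension two.

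Consequently there are $m\ge2$, such a submanifold $\Sigma$, and a set $K\subset S_m\cap\Sigma$ of positive measure. We may assume that every point of $K$ is a density point of $K$ in $\Sigma$. Whenever we replace $K$ by a subset of positive measure, we tacitly restore this property by discarding a null set. Let $\Pi_X$ be the normal plane of $\Sigma$ at $X$. For smooth $f$ we then have
\begin{equation}\label{e:tang}
f=0\ \mbox{ on }K\qquad\Longrightarrow\qquad\nabla f(X)\in\Pi_X\ \mbox{ for every }X\in K.
\end{equation}
Applying this to the derivatives of $\Psi$ of order $m-1$, we see that for $X\in K$ the polynomial $P_X$ depends only on the two variables in $\Pi_X$.

\subsection{Vanishing of the amplitudes}
For $\xi\in\R^2$, let $\theta_i(\xi)\in\R^{2N}$ be the vector whose $i$-th block is $\xi$ and whose other blocks vanish. Given $i$, we put $A=2\,\theta_i(\xi)\cdot\nabla$ and define
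\begin{equation}\label{e:cs}
c_{-1}=0,\qquad c_0=\Psi,\qquad c_s=Ac_{s-1}+|\xi|^2Lc_{s-2}\quad(s\ge1).
\end{equation}
Each $c_s=c_s^i$ is smooth in $X\notin\mathcal C$ and is a homogeneous polynomial of degree $s$ in $\xi$.

\begin{Definition}
A plane in $\R^{2N}$ is \emph{resonant for the particle $i$} if it equals
$$
\{\theta_i(\xi)+\varsigma\,\theta_j(\xi):\xi\in\R^2\}\qquad\mbox{for some }j\ne i\mbox{ and }\varsigma\in\{0,1,-1\}.
$$
\end{Definition}

\begin{Proposition}\label{p:ampl}
Let $X_0\in K$ and suppose that $\Pi_{X_0}$ is not resonant for the particle $i$. Then
$$
\partial^\beta c_s^i(X_0)=0\qquad\mbox{for all }s\ge0,\ \xi\in\R^2\mbox{ and }|\beta|\le m-2 .
$$
\end{Proposition}
\begin{proof}
Use orthonormal coordinates $X=X_0+(y,z)$ with $z\in\Pi_{X_0}$ and $y\in\Pi_{X_0}^\perp$. Let $\tau_j$ be the projection of $\theta_j=\theta_j(\xi)$ on $\Pi_{X_0}^\perp$. By assumption, for $\xi$ outside finitely many lines through the origin,
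\begin{equation}\label{e:nonres}
\tau_i\ne0,\qquad\tau_i\ne\pm\tau_j\quad\mbox{for }j\ne i .
\end{equation}
As $c_s^i$ is a homogeneous polynomial in $\xi$, it suffices to treat those $\xi\in\Xi$ which satisfy \eqref{e:nonres}. Fix one, and let $k\to\infty$ along the indices with $\xi_k=\xi$. Fix also $M\ge4m$. We abbreviate $\lambda=\lambda_k$, $\eps=\eps_k$, and set
$$
\delta=\lambda^{-2/3},\qquad Q=[-\delta,\delta]^{2N-2},\qquad R=Q\times\{|z|\le\delta\}.
$$

\medskip
Step 1: an expansion of $\Psi$ in $R$. Set
$$
a_j=-\sum_{s=0}^M\ii^s\lambda^{-2-s}c_s^j,\qquad\rho^*=\sum_{j=1}^N\re\big(e^{\ii\lambda\theta_j\cdot X}a_j\big).
$$
We have $L(e^{\ii\lambda\theta_j\cdot X}a_j)=e^{\ii\lambda\theta_j\cdot X}(\lambda^2-2\ii\lambda\,\theta_j\cdot\nabla+L)a_j$. By \eqref{e:cs}, the last factor equals $-\Psi+O(\lambda^{-M-1})$ with all derivatives. In view of Lemma \ref{l:split}, $L(\rho_k-\rho^*)$ is therefore bounded in $C^M(\mathcal B)$. Since $\rho_k-\rho^*$ is bounded, it is bounded in $C^M$ near $X_0$.

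We now replace $\rho_k-\rho^*$ and $\Psi_k$ by their Taylor polynomials at $X_0$, of degrees $M-1$ and $5k-1$. The errors in $C^m(R)$ are at most $C\delta^{M-m}\le C\lambda^{-M/2}$ and $\lambda(C\delta)^{5k-m}\le\eps^2$, respectively. We obtain a polynomial $p$ of degree at most $5k$ with
\begin{equation}\label{e:exp}
\|\Psi-p-\eps\rho^*\|_{C^m(R)}\le C\eps\lambda^{-M/2},\qquad\|\Psi-p\|_{C^m(R)}\le C\eps\lambda^m .
\end{equation}

\medskip
Step 2: restriction to $K$. Choose $|\alpha|=m-2$ with $\partial^\alpha P_{X_0}\ne0$. This is a harmonic quadratic form in $z$, hence nondegenerate in $z$. Near $X_0$, the set $\{\nabla_z\partial^\alpha\Psi=0\}$ is thus a smooth graph $z=\sigma(y)=O(|y|^2)$, and it contains $K$. The set $K'$ of those $y$ for which $X_0+(y,\sigma(y))\in K$ has density one at $y=0$.

By \eqref{e:exp}, for each $y\in Q$ the equation $\nabla_z\partial^\alpha p(y,z)=0$ has a unique solution $z=\sigma_k(y)$ with $|z|<\delta$. This solution is nondegenerate, it is smooth in $y$, and $|\sigma_k-\sigma|\le C\eps\lambda^m$.

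Fix $|\beta|\le m-2$. For $y\in K'\cap Q$, the function $\partial^\beta\Psi$ and its gradient vanish at $(y,\sigma(y))$. Hence $|\nabla\partial^\beta p|\le C\eps\lambda^m$ at that point, and
$$
\partial^\beta p(y,\sigma(y))=\partial^\beta p(y,\sigma_k(y))+O(\eps^2\lambda^{2m}).
$$
Together with \eqref{e:exp}, this gives
\begin{equation}\label{e:onK}
\eps^{-1}\partial^\beta p(y,\sigma_k(y))+\partial^\beta\rho^*(y,\sigma(y))=O(\lambda^{-M/2})\qquad\mbox{on }K'\cap Q .
\end{equation}
The $j$-th term of $\partial^\beta\rho^*(y,\sigma(y))$ is the real part of $e^{\ii\lambda\tau_j\cdot y}$ times the amplitude
\begin{equation}\label{e:amp}
e^{\ii\lambda\theta_j\cdot X_0}\,e^{\ii\lambda\theta_j\cdot\sigma(y)}\,\big[(\partial+\ii\lambda\theta_j)^\beta a_j\big](y,\sigma(y)).
\end{equation}
On $Q$ we have $\lambda\sigma=O(\lambda^{-1/3})$. By Taylor's formula, \eqref{e:amp} agrees on $Q$, up to $O(\lambda^{-M/2})$, with a polynomial in $y$ whose degree is bounded independently of $k$. Let $\mathcal T$ contain one representative of each nonzero pair $\pm\tau_j$. Collecting terms, \eqref{e:onK} becomes
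\begin{equation}\label{e:group}
g(y)+\sum_{\tau\in\mathcal T}\re\big(e^{\ii\lambda\tau\cdot y}b_\tau(y)\big)=O(\lambda^{-M/2})\qquad\mbox{on }K'\cap Q,
\end{equation}
where $g(y)=\eps^{-1}\partial^\beta p(y,\sigma_k(y))+b_0(y)$, and $b_0,b_\tau$ are polynomials of bounded degree, with $b_0$ real.

\medskip
Step 3: $g$ cannot cancel the oscillation. On a segment of $Q$ parallel to a coordinate axis, $g$ takes each regular value $t$ at most $(5k)^3$ times. Indeed, every such point gives a nondegenerate solution of
$$
\nabla_z\partial^\alpha p=0,\qquad\eps^{-1}\partial^\beta p+b_0=t .
$$
These are three polynomial equations of degree at most $5k$ in three unknowns, and B\'ezout's theorem applies.

Let $\mu=\max_{\tau\in\mathcal T}\sup_Q|b_\tau|$. We claim that $\mu=O(\lambda^{-M/2})$. Otherwise $\mu\lambda^{M/2}\to\infty$ along a subsequence. We may assume that the polynomials $\mu^{-1}b_\tau(\delta y)$ converge on $Q_1=[-1,1]^{2N-2}$ to polynomials $\tilde b_\tau$, not all zero. Let $G_k(y)$ be $\mu^{-1}g(\delta y)$ truncated at the levels $\pm N$. The sum in \eqref{e:group} is bounded by $N\mu$, and $K'$ has density one at $0$. Therefore
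\begin{equation}\label{e:L1}
G_k+\sum_{\tau\in\mathcal T}\re\big(e^{\ii\lambda^{1/3}\tau\cdot y}\,\tilde b_\tau\big)\to0\qquad\mbox{in }L^1(Q_1).
\end{equation}
By the count above, the total variation of $G_k$ on each coordinate segment is at most $2N(5k)^3$, which is $o(\lambda^{1/3})$ by \eqref{e:lambda}. Now multiply \eqref{e:L1} by the complex conjugate of $e^{\ii\lambda^{1/3}\tau\cdot y}\tilde b_\tau$ and integrate over $Q_1$. The contribution of $G_k$ tends to zero after one integration by parts. That of the sum tends to $\frac12\int_{Q_1}|\tilde b_\tau|^2$. So every $\tilde b_\tau$ vanishes, a contradiction which proves the claim.

\medskip
Step 4: conclusion. By \eqref{e:nonres}, only the particle $i$ contributes to the frequencies $\pm\tau_i$. Evaluating \eqref{e:amp} at $y=0$, we get $(\partial+\ii\lambda\theta_i)^\beta a_i(X_0)=O(\lambda^{-M/2})$ for all $|\beta|\le m-2$. It follows that $\partial^\beta a_i(X_0)=O(\lambda^{m-M/2})$. This quantity is a fixed polynomial in $1/\lambda$, so $\partial^\beta c_s^i(X_0)=0$ whenever $s+2<M/2-m$. Since $M$ is arbitrary, the proof is complete.
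\end{proof}

\subsection{Proof of Theorem \ref{t:local}(i)}
Given a particle and the corresponding operator $A$, let $\mathcal M$ be the set of finite sums $\sum_bf_bA^b\Psi$ with smooth coefficients $f_b$. It is invariant under $A$. We will use the identities
\begin{equation}\label{e:id}
LA^b\Psi=-\sum_{n=1}^b\binom bn(A^nV)A^{b-n}\Psi,\qquad L(fu)=fLu-2\nabla f\cdot\nabla u-u\Delta f,
\end{equation}
the first of which comes from $A^bL\Psi=0$. After passing to a subset of $K$, one of the following two cases occurs.

\medskip
\emph{Case 1: for every $X\in K$, the plane $\Pi_X$ is resonant for no particle.} Since $c_2=A^2\Psi$, Proposition \ref{p:ampl} gives $(\theta\cdot\nabla)^2P_X=0$ for all $\theta=\theta_i(\xi)$. Write $P_X=\re(a z^m)$ with $a\ne0$, where $z$ denotes the orthogonal projection onto $\Pi_X\cong\mathbb C$. Then $\re(a\,z(\theta)^2z^{m-2})\equiv0$. If $m\ge3$, this forces $z(\theta)=0$ for all these $\theta$, which is impossible because they span $\R^{2N}$.

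Thus $m=2$ and $P_X(Y)=(\ell\cdot Y)(\ell'\cdot Y)$, where $\ell,\ell'$ span $\Pi_X$. Moreover, for each $i$, one of the blocks $\ell_i,\ell_i'\in\R^2$ is zero. Passing to a subset of $K$, and exchanging $\ell$ and $\ell'$ where necessary, we find a fixed particle $i$ and a fixed coordinate vector $\xi_0\in\R^2$ such that
$$
\ell_i\cdot\xi_0\ne0,\qquad\ell_i'=0\qquad\mbox{at every point of }K.
$$
From now on $A$ and $c_s$ refer to this particle. If $\eta\perp\ell_i$, then $\theta_i(\eta)\perp\Pi_X$.

\medskip
Step 1: all the derivatives $\nabla_{x_i}^s\Psi$ vanish on $K$. This holds for $s\le1$. If it holds for $s-1$, then by \eqref{e:tang} the symmetric tensor $\nabla^s_{x_i}\Psi(X)$ is annihilated by every $\eta\perp\ell_i$. So $A^s\Psi(X)$ is a multiple of $(\ell_i\cdot\xi)^s$. On the other hand $c_s(X)=0$, and $c_s\equiv A^s\Psi$ modulo $|\xi|^2$. Thus $|\xi|^2$ divides $A^s\Psi(X)$ in $\R[\xi]$, and the multiple must be zero.

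It follows that every element of $\mathcal M$ vanishes on $K$. Furthermore, at $X\in K$ the gradient of any derivative of $\Psi$ in the variable $x_i$ lies in $\Pi_X$ and has zero $i$-th block. Hence
\begin{equation}\label{e:par}
\nabla\partial_{x_i}^\gamma\Psi(X)\in\R\ell'\qquad\mbox{for every multi-index }\gamma .
\end{equation}
In particular $\nabla A^b\Psi(X)=\gamma_b(\xi)\ell'$ for some polynomials $\gamma_b$, with $\gamma_0=0$ and $\gamma_1=2\,\ell_i\cdot\xi$.

\medskip
Step 2: $|\xi|^2$ divides $\pi_n(\xi):=\ell'\cdot\nabla A^nV(X)$, for all $n\ge1$ and $X\in K$. By \eqref{e:cs},
$$
c_s=\sum_{0\le 2b\le s}|\xi|^{2b}\,t_{s-2b,b},\qquad t_{a,0}=A^a\Psi,\qquad t_{a,b}=\sum_{p=0}^aA^{a-p}Lt_{p,b-1}\quad(b\ge1).
$$
From \eqref{e:id} and the Leibniz rule we get
$$
t_{a,1}=-\sum_{n=1}^aC_{a,n}(A^nV)A^{a-n}\Psi,\qquad
t_{a,2}\in\sum_{n=1}^aC'_{a,n}\,\nabla A^nV\cdot\nabla A^{a-n}\Psi+\mathcal M .
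$$
The constants $C_{a,n}$ and $C'_{a,n}$ are positive, because all contributions have the same sign and those with $p=a$ are nonzero. At $X$ we have $c_{a+4}=t_{a+4,0}=t_{a+2,1}=0$. Consequently $|\xi|^2$ divides
$$
t_{a,2}(X)=\sum_{n=1}^{a-1}C'_{a,n}\,\gamma_{a-n}\,\pi_n .
$$
The polynomial $|\xi|^2$ is prime in $\R[\xi]$ and does not divide $\gamma_1$. Taking $a=2,3,\dots$ in turn, we find that it divides $\pi_1,\pi_2,\dots$

\medskip
Step 3: $\pi_n=0$ on $K$ for all $n\ge1$. Since $\pi_1$ is linear, it vanishes by Step 2. Suppose that $\pi_n=0$ on $K$. The smooth vector field $\mathbf n=\nabla(\theta_i(\xi_0)\cdot\nabla\Psi)$ is a nonzero multiple of $\ell'$ on $K$, so $\mathbf n\cdot\nabla A^nV$ vanishes on $K$. By \eqref{e:tang}, so does its derivative along $\theta_i(\eta)$, for $\eta\perp\ell_i$. The term in which the derivative falls on $\mathbf n$ is zero, by \eqref{e:par} and the induction hypothesis. Hence the symmetric tensor $\ell'\cdot\nabla\nabla_{x_i}^{n+1}V(X)$ is annihilated by $\eta$. So $\pi_{n+1}$ is a multiple of $(\ell_i\cdot\xi)^{n+1}$, and it vanishes by Step 2.

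\medskip
Now fix $X\in K$. Since $\ell_i'=0$, Step 3 says that all the derivatives of positive order of
$$
x\mapsto\sum_{j\ne i}\ell_j'\cdot\nabla w(x-x_j)
$$
vanish at $x=x_i$. This function is analytic in the connected set $\X\setminus\{x_j:j\ne i\}$, so it is constant. But the points $x_j$ are distinct and some $\ell_j'$ is nonzero, so by \eqref{e:w} the function is unbounded. This is a contradiction.

\medskip
\emph{Case 2: $\Pi_X=\Pi:=\{\theta_i(\xi)+\varsigma\theta_j(\xi):\xi\in\R^2\}$ for all $X\in K$, with $i,j,\varsigma$ fixed.} Since $N\ge3$, there is a particle $l\ne i,j$. From now on $A$ and $c_s$ refer to $l$, and $|\xi|=1$. Every $\theta_l(\xi)$ is orthogonal to $\Pi$. In particular, $\Pi$ is not resonant for $l$.

Let $\mathcal I_n$ be the set of smooth functions which vanish to order at least $n$ at every point of $K$. By \eqref{e:tang}, $A$ preserves each $\mathcal I_n$. Thus $\mathcal M\subset\mathcal I_m$, and $L\mathcal M\subset\mathcal I_{m-1}$ by \eqref{e:id}. From \eqref{e:cs} and \eqref{e:id} we compute
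$$
c_3=A^3\Psi-(AV)\Psi,\qquad c_4\in\mathcal M,\qquad c_5\in2\nabla AV\cdot\nabla\Psi+\mathcal M,
$$
and, using $L\nabla\Psi=-\Psi\nabla V$,
$$
Lc_5\in-4\,\nabla^2AV:\nabla^2\Psi+\mathcal I_{m-1}.
$$
On the other hand, $Lc_5=c_7-Ac_6\in\mathcal I_{m-1}$ by Proposition \ref{p:ampl}. So for every $X\in K$ and every $\xi$, the polynomial $\nabla^2AV(X):\nabla^2P_X$ vanishes identically.

A nonzero value of $\nabla^2P_X$ is a traceless symmetric form on $\Pi$, which corresponds to a traceless symmetric $2\times2$ matrix $T\ne0$. The only terms of $V$ which involve both $x_l$ and one of $x_i,x_j$ are pair interactions. Therefore
\begin{equation}\label{e:third}
\nabla_x\big[T:\nabla^2w(x-x_i)+\varsigma^2\,T:\nabla^2w(x-x_j)\big]=0\qquad\mbox{at }x=x_l .
\end{equation}
Let $\partial,\bar\partial$ be the Wirtinger derivatives in $x$, and set $f(x)=\partial^2w(x-x_i)+\varsigma^2\partial^2w(x-x_j)$. The bracket in \eqref{e:third} equals $\re(af)$ for some complex $a\ne0$. Hence the Jacobian determinant $|\partial f|^2-|\bar\partial f|^2$ vanishes at $x=x_l$.

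Evaluated at $x=x_l$, this determinant is a smooth function of $X$ which vanishes on $K$. By \eqref{e:tang}, all its derivatives in $x_l$ vanish on $K$ too. For fixed $X\in K$, analyticity then gives $|\partial f|=|\bar\partial f|$ in $\X\setminus\{x_i,x_j\}$. However, by \eqref{e:w}, as $x\to x_i$,
$$
|\partial f|=\tfrac{15}8\,\kappa\,|x-x_i|^{-4}+O(1),\qquad|\bar\partial f|=\tfrac38\,\kappa\,|x-x_i|^{-4}+O(1).
$$
This contradiction completes the proof. \qed

\section{Blow-up analysis at collisions}\label{sec:coll}
In this section we prove Theorem \ref{t:local}(ii), say for the pair $1,2$. We work near a simple collision, in the coordinates \eqref{e:coord}. We set $\Phi=e^{-\omega|r|}\Psi$ and assume, for a contradiction, that
\begin{equation}\label{e:flat}
\Phi(0,y)=|\nabla_r\Phi(0,y)|=0\qquad\mbox{for all }y\mbox{ in an open ball }Y .
\end{equation}

\subsection{The leading term}
The following expansion is a version with parameters of the classical one in \cite{Ber}.

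\begin{Lemma}\label{l:lead}
There is $m\ge2$ such that $\Psi(r,y)=P_y(r)+O(|r|^{m+1/2})$, locally uniformly in $y\in Y$. Here $P_y$ is a homogeneous harmonic polynomial of degree $m$ which depends smoothly on $y$ and is nonzero for some $y$.
\end{Lemma}
\begin{proof}
Suppose that $\partial_y^\beta\Psi=O(|r|^{m-1/2})$ for every $\beta$, locally uniformly in $y$. This is true for $m=2$, by \eqref{e:flat} and because $\partial_y^\beta\Phi\in C^{1,1/2}$. The equation then gives $\Delta_r\partial_y^\beta\Psi=O(|r|^{m-3/2})$.

Take the logarithmic potential in $r$ of this function, after subtracting from the kernel its Taylor polynomial of degree $m$ at $r=0$. The result has the same Laplacian as $\partial_y^\beta\Psi$ and is $O(|r|^{m+1/2})$. The difference of the two is harmonic in $r$ and is $O(|r|^{m-1/2})$. Hence $\partial_y^\beta\Psi$ equals a homogeneous harmonic polynomial of degree $m$, up to $O(|r|^{m+1/2})$.

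It follows that $t^{-m}\Psi(tr,y)$ converges as $t\to0^+$, with all its derivatives in $y$, to a limit $P_y(r)$. If $P_y=0$ for all $y$, the hypothesis holds with $m+1$ in place of $m$. This cannot go on forever, because $\Psi$ has finite vanishing order.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}(ii)}
Choose $y_0\in Y$ with $P_{y_0}\ne0$ and apply Lemma \ref{l:split} at $X_0=(0,y_0)$. Take $\delta>0$ so small that the cylinder $\{|r|\le\delta,\ |y-y_0|\le\delta\}$ lies in $\mathcal B\cap\{y\in Y\}$, and that
$$
P:=\int P_y\,\chi(y)\dd y\ne0,\qquad\mbox{where}\quad\chi(y)=\exp\Big(-\frac1{\delta^2-|y-y_0|^2}\Big)\mathbf 1_{\{|y-y_0|<\delta\}} .
$$
On the unit circle, $P$ and its angular derivative have finitely many zeros. So we can fix $\xi\in\Xi$ with
\begin{equation}\label{e:xi}
P(\xi)\ne0,\qquad\xi^\perp\cdot\nabla P(\xi)\ne0 .
\end{equation}
We let $k\to\infty$ along the indices with $\xi_k=\xi$, and put $\nu=\lambda_k/\sqrt2$. Then
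\begin{equation}\label{e:q}
q_k=2\cos(\nu\xi\cdot c)\cos(\nu\xi\cdot r)+\sum_{j\ge3}\cos(\lambda_k\xi\cdot x_j).
\end{equation}
For smooth $\psi$ supported in $\{|y-y_0|\le\delta\}$, define
$$
F_\psi(r)=\int\rho_k(r,y)\,\psi(y)\,e^{-\ii\nu\xi\cdot c}\dd y .
$$
Integrating by parts in the equation for $\rho_k$, we find that, weakly in $\{|r|<\delta\}$,
\begin{equation}\label{e:F}
\Big(-\Delta_r+\nu^2+\frac\omega{|r|}\Big)F_\psi=F_{\Delta\psi}-2\ii\nu F_{\xi\cdot\nabla_c\psi}-F_{U(r,\cdot)\psi}+\int(e_k-q_k\Psi)\,\psi\,e^{-\ii\nu\xi\cdot c}\dd y .
\end{equation}

\medskip
Step 1: a growth estimate. Let $d(r)=(|r|^2+4(m+2)^2\nu^{-2})^{1/2}$. We claim that, for all such $\psi$,
\begin{equation}\label{e:growth}
|F_\psi(r)|\le C\|\psi\|_{C^{2p}}\,d(r)^p\qquad\mbox{for }|r|\le\delta\mbox{ and }p=0,1,\dots,m+2 .
\end{equation}
For $p=0$ this holds because $\rho_k$ is bounded. Assume it for some $p\le m+1$. We have $|\Psi|+|e_k|\le Cd^m$ and $\nu d\ge1$. So the right hand side of \eqref{e:F} is bounded by
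$$
C\|\psi\|_{C^{2p+2}}(\nu d^p+d^m)\le C\|\psi\|_{C^{2p+2}}\,\nu^2d^{p+1}.
$$
On the other hand, $\Delta d^{p+1}\le(m+2)^2d^{p-1}\le\frac14\nu^2d^{p+1}$, and $d\ge\delta$ on the circle $|r|=\delta$. Since $\omega>0$, the maximum principle lets us compare the real and imaginary parts of $F_\psi$ with a multiple of $d^{p+1}$. This proves \eqref{e:growth} for $p+1$.

\medskip
Step 2: the blow-up limit. Set $u_k(s)=\nu^{m+2}F_\chi(s/\nu)$. By \eqref{e:growth}, $|u_k(s)|\le C(1+|s|)^{m+2}$ for $|s|\le\nu\delta$. We multiply \eqref{e:F} by $\nu^m$ and put $r=s/\nu$. Locally uniformly in $s$, the first three terms on the right are $O(1/\nu)$, by \eqref{e:growth}. The last one converges by Lemma \ref{l:lead}, \eqref{e:q} and the Riemann--Lebesgue lemma. We obtain
$$
\Big(-\Delta+1+\frac\omega{\nu|s|}\Big)u_k=-\cos(\xi\cdot s)P(s)+o(1).
$$
As in \eqref{e:jastrow}, the functions $\tilde u_k=e^{-\omega|s|/\nu}u_k$ are bounded in $C^{1,1/2}_{\rm loc}(\R^2)$. A subsequence converges in $C^1_{\rm loc}$ to a solution $u$, of polynomial growth, of
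$$
(-\Delta+1)u=-\cos(\xi\cdot s)P(s)\qquad\mbox{in }\R^2 .
$$
By the Fourier transform, the homogeneous equation has no nonzero solution of polynomial growth. Therefore
$$
u(s)=-\re\,P(-\ii\nabla_\eta)\frac{e^{\ii\eta\cdot s}}{1+|\eta|^2}\bigg|_{\eta=\xi}.
$$
Since $P$ is harmonic and homogeneous, Hobson's formula gives $P(\nabla)f(|\eta|^2)=2^mf^{(m)}(|\eta|^2)P(\eta)$. We apply it with $f(t)=(1+t)^{-1}$ if $m$ is even, and with $f(t)=\log(1+t)$ if $m$ is odd. This yields
$$
u(0)=\pm\frac{m!}2\,P(\xi)\quad(m\mbox{ even}),\qquad
\xi^\perp\cdot\nabla u(0)=\pm\frac{(m-1)!}2\,\xi^\perp\cdot\nabla P(\xi)\quad(m\mbox{ odd}).
$$
By \eqref{e:xi}, $u(0)$ and $\nabla u(0)$ are not both zero.

\medskip
Step 3: the contradiction. With $\Phi_k=e^{-\omega|r|}\Psi_k$, we have
$$
\eps_ke^{-\omega|r|}F_\chi=\int\Phi\,\chi\,e^{-\ii\nu\xi\cdot c}\dd y-\int\Phi_k\,\chi\,e^{-\ii\nu\xi\cdot c}\dd y .
$$
By \eqref{e:flat}, the first integral vanishes at $r=0$ together with its gradient. In the second we integrate by parts $5k$ times in $c$. The derivatives of $\chi$ of order $n$ are bounded by $C^{n+1}n^{2n}$. So by Lemma \ref{l:split}(ii) and \eqref{e:lambda}, the second integral has $C^1$ norm at most $\lambda_k(Ck^2/\nu)^{5k}\le\eps_k^2$. Thus
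$$
|\tilde u_k(0)|+|\nabla\tilde u_k(0)|\le C\nu^{m+2}\eps_k\to0,
$$
which contradicts Step 2. This completes the proof of Theorem \ref{t:local}. \qed

\section{Free fermions}\label{sec:free}
In this last section we prove Theorem \ref{t:free}. Following \cite{Cep,Mit1}, we connect the particles by cyclic exchanges of triples. To reach every consecutive triple from a single nodal domain, we first place the particles on a suitable arc.

\begin{proof}[Proof of Theorem \ref{t:free}]
The determinant $\Psi$ is a ground state for $w=0$. The cycles $(j,j+1,j+2)$ generate $G^+$, so by Lemma \ref{l:tiling} it suffices to find a nodal domain invariant under all of them. Let $x_0$ be a point at which $\phi,\partial_1\phi,\partial_2\phi$ are independent.

\medskip
Step 1: the arc. No nonzero combination $f$ of $\phi_1,\dots,\phi_N$ vanishes to infinite order at $x_0$. Otherwise so would its component in each eigenspace, since this is obtained by applying to $f$ a polynomial in $-\Delta+v$, and unique continuation would be violated. The space of combinations has finite dimension, so their vanishing orders are bounded by some $M$.

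Let $\gamma(t)=x_0+(t^{M+1},t^{M+2})$. Along $\gamma$, the monomials in $x-x_0$ of degree at most $M$ have distinct orders in $t$, all less than $(M+1)^2$. The other monomials have order at least $(M+1)^2$. Hence each $f\circ\gamma$ has finite order at $t=0$, and there is a basis of the combinations with distinct orders. The Wronskian of $\phi\circ\gamma$ is therefore nonzero for small $t>0$.

By continuity of divided differences, there is an open interval $I$ such that
$$
\Psi(\gamma(t_1),\dots,\gamma(t_N))\ne0\qquad\mbox{whenever }t_1<\dots<t_N\mbox{ lie in }I,
$$
and such that $\phi,\partial_1\phi,\partial_2\phi$ are independent on $\gamma(I)$. These configurations form a connected set, so they lie in one nodal domain $O$. Moreover, the values of $\phi\circ\gamma$ on any open subinterval of $I$ span $\R^N$.

\medskip
Step 2: the exchanges. Fix $1\le j\le N-2$ and $t_*\in I$, and let $x_*=\gamma(t_*)$. By the last observation, we can choose successively points
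$$
t_1<\dots<t_{j-1}<t_*<t_{j+3}<\dots<t_N
$$
of $I$ so that the $N-3$ vectors $\phi(\gamma(t_n))$, together with $\phi(x_*),\partial_1\phi(x_*),\partial_2\phi(x_*)$, form a basis of $\R^N$. Freeze the corresponding particles at $\gamma(t_n)$.

Modulo the span of the frozen vectors, and in the basis given by the other three, $\phi$ has near $x_*$ the form $h\,(1,\Theta)$. Here $h>0$, and $\Theta$ is a diffeomorphism from a neighborhood of $x_*$ onto a disc. When $x_j,x_{j+1},x_{j+2}$ lie in this neighborhood, $\Psi$ is thus a nonvanishing factor times the signed area of the triangle with vertices $\Theta(x_j),\Theta(x_{j+1}),\Theta(x_{j+2})$.

The triangles in a disc with a given orientation form a connected set, which is invariant under cyclic permutation of the vertices. Taking the three particles in order on $\gamma$, close to $x_*$, we obtain a point of $O$ which is joined within $\{\Psi\ne0\}$ to its image under $(j,j+1,j+2)$. So $O$ is invariant under this cycle.

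\medskip
Finally, if $\mu_N<\mu_{N+1}$, the free ground state is unique up to sign, and the last assertion follows from Lemma \ref{l:stab}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes 5 (1969), 138--140.

\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BajMit} M. Bajdich and L. Mitas, \emph{Electronic structure quantum Monte Carlo}, arXiv:1008.2369.

\bibitem{Ber} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955), 473--496.

\bibitem{Bre} D. Bressanini, \emph{Implications of the two nodal domains conjecture for ground state fermionic wave functions}, Phys. Rev. B 86 (2012), 115120.

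\bibitem{BreCepRey} D. Bressanini, D.~M. Ceperley and P.~J. Reynolds, \emph{What do we know about wave function nodes?}, in Recent Advances in Quantum Monte Carlo Methods II, World Scientific, 2002.

\bibitem{CafFri} L.~A. Caffarelli and A. Friedman, \emph{Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations}, J. Differential Equations 60 (1985), 420--433.

\bibitem{Cep} D.~M. Ceperley, \emph{Fermion nodes}, J. Stat. Phys. 63 (1991), 1237--1267.

\bibitem{FouHooNee} W.~M.~C. Foulkes, R.~Q. Hood and R.~J. Needs, \emph{Symmetry constraints and variational principles in diffusion quantum Monte Carlo calculations of excited-state energies}, Phys. Rev. B 60 (1999), 4558.

\bibitem{FHHS} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. {\O}stergaard S{\o}rensen, \emph{Sharp regularity results for Coulombic many-electron wave functions}, Comm. Math. Phys. 255 (2005), 183--227.

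\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Han} Q. Han, \emph{Singular sets of solutions to elliptic equations}, Indiana Univ. Math. J. 43 (1994), 983--1002.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Mit1} L. Mitas, \emph{Structure of fermion nodes and nodal cells}, Phys. Rev. Lett. 96 (2006), 240402.

\bibitem{Mit2} L. Mitas, \emph{Fermion nodes and nodal cells of noninteracting and interacting fermions}, arXiv:cond-mat/0605550.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sim} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Uhl} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.

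\bibitem{Wei} D.~H. Wei, \emph{Monte Carlo quantum computing}, arXiv:2012.14523.

\end{thebibliography}

\end{document}
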